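\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qin}{Q_{\mathrm{in}}}
\newcommand{\Qout}{Q_{\mathrm{out}}}
\newcommand{\Qack}{Q_{\mathrm{ack}}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\sloppy

\title{The Rate vs.\ Forward-Communication Tradeoff\\
for the Quantum Erasure Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the quantum erasure channel with unlimited classical feedback, we study
how the \emph{quantum rate} depends on the rate $C$ of a \emph{forward
classical link}. With erasure probability $p$, an unlimited link gives the
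two-way capacity $1-p$, and Giovannetti asked at what link rate such a limit is
reached. We show that, for every $0<p<1$, the answer is exactly $\max\{1,2p\}$
classical bits per transmitted qubit. We also determine the capacity below this
critical rate: for $p\le1/2$ and all $C\ge2p^2$ it equals
$\min\{1-p,(1-p+pC)/(1+p)\}$. Both converses allow arbitrary adaptive
protocols, in which the receiver may measure its memory and report the outcomes.

The results extend to any rate of prior entanglement, and to erasure processes
with memory, where only the distribution of the predicted erasure probability
matters. They are achieved by a block-Markov scheme that needs no feedback other
than acknowledgments. When only acknowledgments are available and the erasure
probabilities are at most $1/2$, this scheme is optimal at all link and
entanglement rates. With unrestricted feedback, the smallest link rates,
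including $C=0$ without prior entanglement, remain open.
\end{abstract}

\section{Introduction}

\subsection{Channel model}
We consider a sender, Alice, who wishes to convey qubits to a receiver, Bob.
In slot $t=1,\dots,n$ she inserts one qubit $X_t$ into an erasure channel. If
the flag $\omega_t$ equals $0$, the qubit reaches Bob intact. If $\omega_t=1$,
it goes to the environment. Bob observes the flag and reports it to Alice.

Three further resources are available: classical communication from Bob to
Alice, a noiseless classical link from Alice to Bob of rate $C\ge0$ bits per
slot, and $\lfloor nE\rfloor$ prior ebits, where $E\ge0$. An ebit is a shared
pair in the state $\ket{\Phi}=(\ket{00}+\ket{11})/\sqrt2$.

The message consists of $k=\lceil nQ\rceil$ qubits, maximally entangled with a
reference $R$ that neither party can access. The rate $Q$ is achievable if Bob
can output $k$ qubits whose joint state with $R$, averaged over all classical
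outcomes, has fidelity with $\ket{\Phi}^{\otimes k}$ tending to one as
$n\to\infty$. We write $Q_B(C,E)$ for the supremum of achievable rates when the
feedback is unrestricted, and $\Qack(C,E)$ when Bob reports only the flags.

\subsection{Role of the two classical links}
Feedback alone lets the parties create entanglement: Alice sends halves of
pairs, and Bob tells her which ones arrived. Turning this entanglement into
transmitted qubits by teleportation~\cite{tele} costs two forward bits per
qubit. Sending those bits over the erasure channel uses slots that could have
created more entanglement. A forward link therefore helps, and we ask how much
each of its bits is worth and how many are needed.

\subsection{Erasure process with current and delayed knowledge}
Before slot $t$, both parties learn a prediction $p_t$, which takes values in a
finite set $\Pc\subset(0,1)$ and satisfies
\begin{equation}\label{eq:pred}
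\Pr\{\omega_t=1\mid p_1,\dots,p_t,\ \omega_1,\dots,\omega_{t-1}\}=p_t .
\end{equation}
The process $(p_t,\omega_t)$ is stationary and ergodic. It is drawn
independently of the protocol and revealed causally. A constant $p_t$ gives the
memoryless erasure channel. Markov erasures are obtained by letting $p_t$ be a
function of the most recent flags.

\subsection{Notation, conventions and assumptions}
Logarithms have base $2$, $H$ is the von Neumann entropy, and
$(a)^+=\max\{a,0\}$. We write $p$ for a random variable distributed as $p_t$,
and put $q=1-p$, $q_t=1-p_t$, $\bar p=\Ex[p]$ and $\bar q=\Ex[q]$. We also put
\[
Q_2=E+\bar q ,
\]
which will be the capacity with unlimited communication in both directions.

A \emph{policy} is a pair of functions $x,y:\Pc\to[0,1]$ with $x+y\le1$. Inside
an expectation, $x$ and $y$ mean $x(p)$ and $y(p)$.

\subsubsection{Assumptions}
For each $n$, a protocol has finite-dimensional memories and finitely many
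rounds, with no bound on either as $n$ grows. The parties may apply arbitrary
local instruments, chosen according to everything announced so far. The
converses assume only that the entropies of Alice's messages, each conditioned
on the preceding transcript, sum to at most $nC$. The scheme obeys the stricter
requirement of sending at most $CT$ bits in each phase of $T$ slots.

We use strong subadditivity, data processing, the Araki--Lieb inequality and
continuity of entropy in their standard forms~\cite{book}.

\subsection{Prior work}
The memoryless channel is understood at two extremes. Bennett, DiVincenzo and
Smolin~\cite{BDS} showed that, for $E=0$, its capacity is $(1-2p)^+$ without
feedback and $1-p$ with unlimited two-way communication. Without feedback, a
forward link does not help at all~\cite{BDSW}. The tradeoffs between classical
communication, quantum communication and entanglement in the absence of feedback
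were found by Hsieh and Wilde~\cite{HW,WH}, and were recently revisited for
shared erased states in~\cite{Wilde26}.

The closest work is that of Leung, Lim and Shor~\cite{LLS}, who proved
\begin{equation}\label{eq:LLS}
\max\Big\{q^2,\frac{q}{1+2p}\Big\}\le Q_B(0,0)\le\frac{q}{1+p}.
\end{equation}
Their two protocols build on Harrow's coherent teleportation~\cite{Harrow}. One
sends its control qubits by coherent superdense coding~\cite{BW}, and the other
sends plain copies. Both are ingredients of our scheme. Their converse tracks
the coherent information lost to the environment, and our
inequalities~\eqref{eq:c1} and~\eqref{eq:c2} extend that argument.

Giovannetti~\cite{Gio} introduced the tradeoff with limited classical links and
entanglement for a general channel. He found the limit of the capacity as the
forward rate grows, and left open the problem of characterizing, in the presence
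of feedback, the critical forward rate at which that limit is attained. For the
erasure channel with $E=0$, his bounds and~\eqref{eq:LLS} give
$Q_B(C,0)\le(q+C)/(1+p)$. With teleportation, this places the critical rate
between $pq$ and $2q$. We know of no sharper earlier estimate.

Several techniques come from elsewhere. The converses rest on the fact that the
sender cannot know who will receive the current symbol, as do those for delayed
channel knowledge~\cite{MAT} and for secret messages with
acknowledgments~\cite{Czap}. In particular, \eqref{eq:c4} follows~\cite{Czap} in
weighing new information against what the environment overhears. We bound the
gain of an entropic quantity per channel use as in~\cite{BHLS}, and
Lemma~\ref{lem:ack} uses the telescoping sum of Csisz\'ar and
K\"orner~\cite{CK}. The scheme is block-Markov~\cite{CEG}. As in Chen and
Elia's scheme for delayed channel knowledge~\cite{CE}, it forwards in each phase
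what was overheard in the previous one, and meets its constraints only on
average over a phase. Policies that depend on predicted erasure probabilities
appear in the classical setting in~\cite{HB}.

\subsection{Structure of paper}
Section~\ref{sec:main} states an inner bound and two outer bounds, and derives
the three theorems from them. Section~\ref{sec:memoryless} gives closed forms
for memoryless erasures. Section~\ref{sec:scheme} describes the scheme,
Section~\ref{sec:conclusion} concludes, and the appendices in
Sections~\ref{sec:outer} and~\ref{sec:ackproof} prove the outer bounds.

The results answer the following questions.
\begin{itemize}
\item What is the capacity for a given link rate? (Theorem~\ref{thm:main})
\item How fast must the link be to attain the two-way capacity?
(Theorem~\ref{thm:critical})
\item What is possible with acknowledgments alone? (Theorem~\ref{thm:ack})
\item How does memory in the erasures affect the rate? (Example~\ref{ex:markov})
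\end{itemize}

\section{Capacity with feedback and a limited forward link}\label{sec:main}
The bounds involve three constraints on a rate $Q$ and a policy $(x,y)$:
\begin{align}
2Q&\le C+\Ex[q(2x+y)],\label{eq:c1}\\
Q&\le Q_2-\Ex[px],\label{eq:c2}\\
\Ex[py]&\le C.\label{eq:c3}
\end{align}
Let $\Qin$ be the largest $Q$ for which some policy satisfies all three. Let
$\Qout$ be the largest $Q$ for which some policy satisfies the first two. Both
are values of finite linear programs.

We begin with the inner bound, which is proved in Section~\ref{sec:scheme}.

\begin{proposition}\label{prop:inner}
For all $C,E\ge0$,
\[
Q_B(C,E)\ge\Qack(C,E)\ge\Qin .
\]
\end{proposition}

In the scheme, $x$ and $y$ are the fractions of slots spent on superdense coding
and on plain copies. The next lemma, proved in Section~\ref{sec:outer}, attaches
a policy to an arbitrary protocol.

\begin{lemma}\label{lem:outer}
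For $Q=Q_B(C,E)$ there is a policy that satisfies \eqref{eq:c1},
\eqref{eq:c2} and, for every $\pi\in[0,1]$,
\begin{equation}\label{eq:c4}
2\pi Q\le C+2(Q_2-Q)+\Ex[(\pi-p)^+(1+x)].
\end{equation}
In particular, $Q_B(C,E)\le\Qout\le Q_2$.
\end{lemma}

The two bounds meet once the link can carry the erased copies.

\begin{theorem}\label{thm:main}
If $C\ge\bar p-(Q_2-\Qout)$, and in particular if $C\ge\bar p$, then
\[
Q_B(C,E)=\Qack(C,E)=\Qout .
\]
\end{theorem}

\begin{IEEEproof}
Take a policy that satisfies \eqref{eq:c1} and \eqref{eq:c2} with $Q=\Qout$.
Replacing $y$ by $1-x$ preserves both constraints. Next replace $x$ by
$(1-\theta)x+\theta$, keeping $y=1-x$, and increase $\theta$ from $0$ until
\eqref{eq:c2} becomes an equality or $\theta=1$. The right side of
\eqref{eq:c1} does not decrease. If $\theta=1$, then $y=0$. Otherwise
\[
\Ex[py]=\bar p-\Ex[px]=\bar p-(Q_2-\Qout)\le C .
\]
In both cases \eqref{eq:c3} holds, so $\Qin=\Qout$. The claim follows from
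Proposition~\ref{prop:inner} and Lemma~\ref{lem:outer}.
\end{IEEEproof}

\begin{remark}
Adding $\gamma$ times \eqref{eq:c1} to \eqref{eq:c2} and applying linear
programming duality gives
\begin{equation}\label{eq:dual}
\Qout=\inf_{\gamma\ge0}
\frac{Q_2+\gamma C+\Ex[\max\{q\gamma,\,2q\gamma-p\}]}{1+2\gamma}.
\end{equation}
The maximum selects superdense coding when $p/q<\gamma$ and plain copies when
$p/q>\gamma$. The erasure process enters only through the distribution of $p_t$.
\end{remark}

\subsubsection{Need for forward communication}
The next theorem answers Giovannetti's question for every channel in our model.

\begin{theorem}\label{thm:critical}
We have $Q_B(C,E)=Q_2$ if and only if $C\ge C^\star$, where
\begin{equation}\label{eq:critical}
C^\star=\max_{0\le\pi\le1}\big\{2\pi Q_2-\Ex[(\pi-p)^+]\big\}.
\end{equation}
The same holds for $\Qack$.
\end{theorem}

\begin{IEEEproof}
Suppose that $Q_B(C,E)=Q_2$, and take the policy of Lemma~\ref{lem:outer}.
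Constraint \eqref{eq:c2} gives $\Ex[px]=0$. Since $p>0$, we have $x=0$ almost
surely, and \eqref{eq:c4} becomes $C\ge C^\star$.

Conversely, let $C\ge C^\star$, and set $Q=Q_2$ and $x=0$, so that \eqref{eq:c2}
holds. If $2Q_2\ge1$, take $y=1$. The choice $\pi=1$ in \eqref{eq:critical}
gives $C\ge2Q_2-\bar q\ge\bar p$, which yields \eqref{eq:c1} and \eqref{eq:c3}.

If $2Q_2<1$, choose $\pi$ and $y$ so that $y=1$ for $p<\pi$, $y=0$ for $p>\pi$,
and $\Ex[y]=2Q_2$. Then
\[
2Q_2-\Ex[qy]=\Ex[py]=2\pi Q_2-\Ex[(\pi-p)^+]\le C,
\]
which again yields \eqref{eq:c1} and \eqref{eq:c3}. Proposition~\ref{prop:inner}
now gives $\Qack(C,E)\ge Q_2$, and Lemma~\ref{lem:outer} gives the reverse
inequality for $Q_B$.
\end{IEEEproof}

\begin{example}\label{ex:markov}
Let $E=0$, and let the erasure probability be $1/8$ after a reception and $1/2$
after an erasure. These values occur with frequencies $4/5$ and $1/5$, so
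$\bar p=1/5$ and $C^\star=4/5$. For $0\le C\le4/5$, the policy
\[
x(1/8)=(8-10C)/9,\quad x(1/2)=0,\quad y=1-x
\]
and the multiplier $\gamma=1/7$ in \eqref{eq:dual} both give
$\Qout=(32+5C)/45$. By Theorem~\ref{thm:main}, this is the capacity for
$1/8\le C\le4/5$. At $C=1/8$ it equals $0.725$. A memoryless channel with the
same fraction of erasures has capacity $0.6875$ (Corollary~\ref{cor:main}).
\end{example}

\subsubsection{Acknowledgments alone}
When Bob reports only the flags, a further inequality holds. It is proved in
Section~\ref{sec:ackproof}.

\begin{lemma}\label{lem:ack}
Suppose that $\Pc\subset(0,1/2]$. For $Q=\Qack(C,E)$ there is a policy that
satisfies \eqref{eq:c1}, \eqref{eq:c2} and
\begin{equation}\label{eq:c5}
\Ex[py]-C\le2\big(Q_2-\Ex[px]-Q\big).
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:ack}
If $\Pc\subset(0,1/2]$, then $\Qack(C,E)=\Qin$ for all $C,E\ge0$.
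\end{theorem}

\begin{IEEEproof}
Take the policy of Lemma~\ref{lem:ack}. If it satisfies \eqref{eq:c3}, then
$\Qack\le\Qin$. Otherwise put $\theta=1-C/\Ex[py]$ and
\[
x'=x+\theta y/2,\qquad y'=(1-\theta)y .
\]
This is a policy with $2x'+y'=2x+y$ and $\Ex[py']=C$, so it satisfies
\eqref{eq:c1} and \eqref{eq:c3}. By \eqref{eq:c5},
\[
\Ex[px']=\Ex[px]+\tfrac12(\Ex[py]-C)\le Q_2-Q,
\]
which is \eqref{eq:c2}. Hence $\Qack\le\Qin$ in this case too.
Proposition~\ref{prop:inner} gives the reverse inequality.
\end{IEEEproof}

\section{Memoryless erasures}\label{sec:memoryless}
In this section $p_t=p$ is constant, and the linear programs have closed forms.

\begin{corollary}[Capacity with unrestricted feedback]\label{cor:main}
For $0<p<1$ and $C\ge2p(p-E)^+$,
\begin{equation}\label{eq:closed}
Q_B(C,E)=\min\Big\{q+E,\ q+\frac C2,\ \frac{q+qE+pC}{1+p}\Big\}.
\end{equation}
For all $C$, the right side is an upper bound on $Q_B(C,E)$.
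\end{corollary}

\begin{IEEEproof}
Taking $y=1-x$ gives
\[
\Qout=\max_{0\le x\le1}\min\Big\{\frac{C+q(1+x)}2,\ q+E-px\Big\}.
\]
The first function increases in $x$ and the second decreases. The first two
terms of \eqref{eq:closed} are their maxima on $[0,1]$, and the third is their
value where they cross. So $\Qout$ is the right side of \eqref{eq:closed}.
Bounding $\Qout$ by the third term gives
\[
p-(Q_2-\Qout)\le\frac{2p(p-E)+pC}{1+p}\le C
\]
when $C\ge2p(p-E)$, and Theorem~\ref{thm:main} applies.
\end{IEEEproof}

\begin{corollary}[Critical link rate]\label{cor:critical}
The two-way capacity $q+E$ is attained if and only if
\[
C\ge\max\{q+2E,\ 2p(q+E)\}.
\]
For $E=0$, this is $\max\{1,2p\}$ bits per transmitted qubit.
\end{corollary}

\begin{IEEEproof}
The function maximized in \eqref{eq:critical} increases on $[0,p]$ and is linear
on $[p,1]$. Its maximum is therefore at $\pi=p$ or $\pi=1$.
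\end{IEEEproof}

Thus the two bits of teleportation are never all needed when $E=0$. On the other
hand, one bit per qubit is needed however small $p>0$ may be, although no link
is needed when $p=0$.

\begin{example}
Let $\mathcal M$ consist of eight independent erasure channels with $p=1/4$, in
parallel with one noiseless classical bit. Its unassisted quantum capacity is
$4$ and its two-way capacity is $6$~\cite{BDS,BDSW}. Its capacity with
unrestricted feedback and no other assistance is exactly $5$. Indeed, any
protocol for $\mathcal M$ is a protocol in our model with $C=1/8=2p^2$, for
which \eqref{eq:closed} gives $5/8$ per slot. Eight parallel copies of our
scheme attain this rate.
\end{example}

\begin{corollary}[Slow links]\label{cor:slow}
If $p\le1/2$ and $0\le C\le2p(p-E)$, then
\[
\Qack(C,E)=q(q+E)+C/2 .
\]
\end{corollary}

\begin{IEEEproof}
Substituting $y\le C/p$ and $px\le q+E-Q$ into \eqref{eq:c1} gives
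$Q\le q(q+E)+C/2$. Equality holds for $y=C/p$ and $x=q+E-C/(2p)$. The hypotheses
give $x\ge0$ and $x+y\le1$. Now apply Theorem~\ref{thm:ack}.
\end{IEEEproof}

For $p\le1/2$, the rate in Corollary~\ref{cor:slow} is within $qp^2/(1+p)$ of the
upper bound in Corollary~\ref{cor:main}. This limits what any other form of
feedback can add.

\section{Encoding-decoding scheme}\label{sec:scheme}
We now prove Proposition~\ref{prop:inner}. Fix $Q>0$ and a policy that satisfy
\eqref{eq:c1}--\eqref{eq:c3}, and put $c=C-\Ex[py]\ge0$. Constraint
\eqref{eq:c1} reads $2Q\le2\Ex[qx]+\Ex[y]+c$. Scale $x,y,c$ down by a common
factor until this is an equality. Then scale $Q,x,y,c$ by a common factor
slightly below one. With an arbitrarily small loss in $Q$, we obtain
\begin{align}
2Q&=2\Ex[qx]+\Ex[y]+c,\label{eq:s1}\\
Q+\Ex[px]&<E+\bar q,\label{eq:s2}
\end{align}
where the link load $\Ex[py]+c$ is either zero or strictly below $C$. Put
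$z=1-x-y$, and fix $\eta\in(0,1)$ such that $2\eta$ is smaller than the slack in
\eqref{eq:s2}.

The scheme has phases of $T$ slots. There are $L$ preparatory phases, $S$ data
phases and one closing phase, where $L$ is a fixed integer with
$L\bar q>2(Q+1)$. The parties keep a stock of ebits, which initially holds the
prior entanglement.

\subsection{Encoding}
\subsubsection{Preparatory phases}
In every slot Alice sends half of a new pair. Each pair whose half arrives joins
the stock.

\subsubsection{Data phases}
\paragraph{Coherent teleportation}
For each message qubit, Alice takes an ebit from the stock and rotates the Bell
basis of her two qubits to the computational basis. A message state $\ket\psi$
becomes
\begin{equation}\label{eq:tele}
\frac12\sum_{i,j\in\{0,1\}}\ket i\ket j\otimes\sigma_x^i\sigma_z^j\ket\psi,
\end{equation}
with the last qubit held by Bob. By linearity this also describes a message
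entangled with $R$. We call Alice's two qubits \emph{controls}.

The controls of a phase are placed in three queues. The \emph{dense} queue has
$k_1$ pairs, the \emph{plain} queue has $k_2$ controls, and the \emph{classical}
queue has $k_3$ controls. Here $k_1,k_2,k_3$ are the integer parts of
\[
(1-\eta)T\Ex[qx],\qquad(1-\eta)T\Ex[y],\qquad(1-\eta)Tc,
\]
with $k_2$ or $k_3$ reduced by one if $k_2+k_3$ is odd. By \eqref{eq:s1}, a phase
carries $(1-\eta)TQ-O(1)$ message qubits.

\paragraph{Slot allocation}
For each $p\in\Pc$, fix a sequence of the labels \emph{dense}, \emph{plain} and
\emph{fresh}, with limiting frequencies $x(p)$, $y(p)$ and $z(p)$. The $j$th slot
of the phase with $p_t=p$ receives the $j$th label of that sequence. A dense or
plain slot whose queue is empty is left idle.

\paragraph{Dense slots}
Alice takes an ebit from the stock. Controlled on the value $(i,j)$ of the first
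pair in the dense queue, she applies $\sigma_x^i\sigma_z^j$ to her half and sends
it. The pair leaves the queue if this qubit arrives. Otherwise she tries again
in the next dense slot, with another ebit.

\paragraph{Plain slots}
Alice copies the first control in the plain queue, in the computational basis,
and sends the copy. If the copy is erased, she moves the control to the
classical queue.

\paragraph{Fresh slots}
Alice sends half of a new pair, as in the preparatory phases.

\paragraph{Forwarding}
At the end of the phase, Alice measures all controls in the classical queue in
the computational basis. She sends the outcomes over the link during the next
phase. The closing phase serves only to forward the outcomes of the last data
phase.

The protocol aborts if the stock runs out, if the dense or plain queue is not
emptied, or if a phase produces more than $CT$ outcomes.

\subsection{Decoding}
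Bob decodes each data phase at the end of the following phase. From the flags,
he knows how every control was handled.

After a successful dense slot he holds both halves of
$(\sigma_x^i\sigma_z^j\otimes I)\ket\Phi$, which he rotates to $\ket i\ket j$.
Each failed attempt for the same pair left him sharing with the environment the
state
\[
(\sigma_x^i\sigma_z^j\otimes I)\ket\Phi
=\big(I\otimes(\sigma_x^i\sigma_z^j)^{\mathsf T}\big)\ket\Phi .
\]
Controlled on his copy of $(i,j)$, he inverts the operator on his half. The
failed attempts are then independent of the controls.

Bob now has, for every control, either a coherent copy or its measured value. He
uses these to invert $\sigma_x^i\sigma_z^j$ in \eqref{eq:tele}. All operations on
the controls were diagonal in the computational basis, so the message is
recovered exactly and factors out of the sum. Each unmeasured control is left
with Bob's copy in the state $\ket\Phi$, and this ebit joins the stock.

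\subsection{Calculating the achieved rate}
Fix $S$ and let $T\to\infty$. The following estimates hold simultaneously for all
phases, with probability tending to one.

By ergodicity, a data phase has $T\Ex[x]+o(T)$ dense slots, and similarly for the
other labels. The label of slot $t$ is chosen before $\omega_t$ is revealed. By
\eqref{eq:pred}, the sum of $\omega_t-p_t$ over the slots with a given label is
therefore a martingale with bounded increments, and is $o(T)$ by Chebyshev's
inequality. Consequently the numbers of unerased dense, plain and fresh slots
are, up to $o(T)$,
\[
T\Ex[qx],\qquad T\Ex[qy],\qquad T\Ex[qz].
\]

Since $\eta>0$, the dense and plain queues are emptied. The classical queue
contains at most $T(\Ex[py]+c)+o(T)$ controls, and is empty if $\Ex[py]+c=0$. So
the link suffices.

A data phase takes at most $T(Q+\Ex[x])+o(T)$ ebits from the stock. By the end of
the following phase it returns at least
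\begin{multline*}
2k_1+k_2-T\Ex[py]+T\Ex[qz]-o(T)\\
\ge T\big(\bar q+\Ex[qx]-2\eta\big)-o(T)
\end{multline*}
ebits. Its net consumption is at most
\[
T\big(Q+\Ex[px]-\bar q+2\eta\big)+o(T)\le TE,
\]
by \eqref{eq:s2} and the choice of $\eta$. The prior entanglement covers these
net amounts. At most two data phases are undecoded at any time, and each has
taken at most $(Q+1)T$ ebits. The $L\bar qT-o(T)$ ebits of the preparatory phases
cover these, so the stock never runs out.

The probability of aborting thus tends to zero, and the rate tends to
$(1-\eta)QS/(L+S+1)$. Letting $S\to\infty$ and $\eta\to0$ proves
Proposition~\ref{prop:inner}.\hfill$\blacksquare$

\subsection{Examples}
\subsubsection{A slow link}
Let $p=1/4$, $C=1/8$ and $E=0$, and take $x=y=1/2$. On average, $16$ slots contain
$8$ dense slots, which deliver $12$ controls, and $8$ plain slots, which deliver
$6$. The two erased copies are replaced by two link bits. These $20$ controls
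convey $10$ qubits. The scheme consumes $10+8$ ebits and returns $12+6$.

\subsubsection{The critical rate at high loss}
Let $p=3/4$ and $E=0$, and take $y=z=1/2$. On average, $8$ slots contain $4$ plain
slots, of which one succeeds, and $4$ fresh slots, of which one succeeds. With
$3$ link bits, they convey $2$ qubits and replace the $2$ ebits consumed. This
attains $Q_2=1/4$ with $2p=3/2$ bits per qubit.

\section{Conclusions}\label{sec:conclusion}
We determined the forward classical rate needed to attain the two-way capacity of
the quantum erasure channel, for all erasure probabilities and entanglement
rates and for erasures with memory. We also determined the capacity on a range
of slower links. Wherever we found the capacity with unrestricted feedback,
acknowledgments suffice to attain it.

We did not determine $Q_B$ for the slowest links. For memoryless erasures with
$E=0$, the remaining range is $C<2p\min\{p,1-p\}$. It includes the value
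$Q_B(0,0)$ studied in~\cite{LLS}, where our bounds do not improve
on~\eqref{eq:LLS}. The proof of Lemma~\ref{lem:ack} does not reach this case,
because it treats Bob's received qubits as separate systems that nobody touches
until the end.

\section{Appendix - Proof of the outer bound}\label{sec:outer}
We prove Lemma~\ref{lem:outer}. Consider a sequence of protocols that achieves a
rate $Q$, and put $m=\lfloor nE\rfloor$.

\subsection{Pure-state description}
Let $A$ and $B$ be Alice's and Bob's memories, and let $F$ consist of the erased
qubits. We may assume that each party keeps all its ancillas and unannounced
measurement records coherently. Every local step is then an instrument with one
Kraus operator for each announced outcome, of which there may be only one.

A \emph{node} is a value of the transcript so far, which includes messages,
predictions and flags. At every node the state of $ABFR$ is pure. All entropies
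below refer to the state at a node, and $\Ex$ averages over the run of the
protocol. Announcing a prediction does not change the state.

Suppose that an instrument has outcome $Z$ and does not act on a system $G$. The
expected entropy of $G$ then falls by the Holevo information $\chi(G)=I(Z;G)$,
and
\begin{equation}\label{eq:holevo}
0\le\chi(G)\le\chi(GG')\le H(Z)
\end{equation}
for any further untouched system $G'$. Let $\zeta$ be the expected sum of
$\chi(BR)$ over Alice's instruments. By \eqref{eq:holevo}, $\zeta\le nC$.

At the node just before flag $t$ is revealed, define
\begin{gather*}
s_t=H(X_t|BR),\qquad f_t=H(X_t|F),\\
w_t=H(X_t|BRF),\qquad \phi_t=H(X_t|BF)-w_t .
\end{gather*}
The conditional entropies of a qubit lie in $[-1,1]$, and strong subadditivity
gives
\begin{equation}\label{eq:ssa}
w_t\le s_t,\qquad 0\le\phi_t\le f_t-w_t\le1-w_t .
\end{equation}
Put $x_t=(-s_t)^+$ and $y_t=1-|s_t|$. Then $x_t,y_t\ge0$, $x_t+y_t\le1$, and
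\begin{equation}\label{eq:xy}
1-s_t=2x_t+y_t .
\end{equation}

We split $F$ into $F_1F_2$ as follows. An erased qubit $X_t$ joins $F_1$ if
$s_t<0$, and joins $F_2$ otherwise. This choice is determined by the node.

\subsection{Four quantities and their increments}
We follow the quantities below. The second expression for each one follows from
purity.
\begin{align*}
K&=H(B)-H(BR)=H(AFR)-H(AF),\\
\Theta&=H(BRF_1)=H(AF_2),\\
J&=H(BRF)+H(BR)-H(F)\\
 &=H(A)+H(AF)-H(F),\\
K'&=H(BF)-H(BFR)=H(AR)-H(A).
\end{align*}

\paragraph{Initial and final values}
Initially,
\[
K=K'=-k,\qquad\Theta=k+m,\qquad J=2(k+m).
\]
We always have $\Theta\ge0$, $J=I(A;BR)\ge0$ and $K'\ge K$. Bob's output is
obtained from $B$ and the transcript, and is nearly maximally entangled with $R$.
Data processing and continuity of entropy therefore give, at the end,
\begin{equation}\label{eq:final}
\Ex K'\ge\Ex K\ge k-\delta,\qquad\text{where }\delta=o(n).
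\end{equation}

\paragraph{Bob's instruments}
The second expressions involve only systems that Bob does not touch. The expected
changes in $K,\Theta,J,K'$ are, respectively,
\begin{gather*}
\chi(AF)-\chi(AFR),\qquad-\chi(AF_2),\\
\chi(F)-\chi(AF)-\chi(A),\qquad\chi(A)-\chi(AR).
\end{gather*}
All four are nonpositive by \eqref{eq:holevo}. This is why the amount and form of
the feedback play no role in the bound.

\paragraph{Alice's instruments}
Use the first expressions, and put $g=\chi(BRF)-\chi(F)\ge0$. The expected
changes satisfy
\begin{equation}\label{eq:alice}
\begin{aligned}
\Delta K&\le\chi(BR),&\qquad\Delta\Theta&\le-\chi(BR),\\
\Delta J&=-\chi(BR)-g,&\qquad\Delta K'&\le g .
\end{aligned}
\end{equation}

\paragraph{Channel uses}
Given the node, $X_t$ joins $B$ with probability $q_t$ and joins $F$ with
probability $p_t$. The state is otherwise unchanged. The first expressions give
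\[
\begin{array}{c|cc}
&\text{received}&\text{erased}\\\hline
\Delta K&\le1-s_t&0\\
\Delta\Theta&\le s_t&\le-x_t\\
\Delta J&w_t+s_t&w_t-f_t\\
\Delta K'&\phi_t&\phi_t
\end{array}
\]
The entries for $\Theta$ use $H(X_t|BRF_1)\le s_t$. An erased qubit changes
$\Theta$ only if it joins $F_1$, in which case $s_t=-x_t$.

\subsection{Summing the increments}
Summing the changes in $K$, and then those in $\Theta$, gives
\begin{align}
2k-\delta&\le\zeta+\Ex\sum_tq_t(1-s_t),\label{eq:sumK}\\
0&\le k+m-\zeta+\Ex\sum_t(q_ts_t-p_tx_t).\label{eq:sumT}
\end{align}
Adding these cancels $\zeta$ and leaves
\begin{equation}\label{eq:sumKT}
k-\delta\le m+\Ex\sum_t(q_t-p_tx_t).
\end{equation}

Now fix $\pi\in[0,1]$, and consider $\Lambda=J+2K+\pi K'$. It starts at
$2m-\pi k$, and its final expectation is at least $(2+\pi)(k-\delta)$. Bob's
instruments do not increase its expectation. By \eqref{eq:alice}, each of Alice's
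instruments increases it by at most $\chi(BR)-(1-\pi)g\le\chi(BR)$. Its expected
change in slot $t$ is at most
\begin{multline*}
2q_t-q_t(s_t-w_t)-p_t(f_t-w_t)+\pi\phi_t\\
\le2q_t-q_t(s_t-w_t)+(\pi-p_t)\phi_t,
\end{multline*}
by \eqref{eq:ssa}. If $\pi\le p_t$, this is at most $2q_t$. If $\pi>p_t$, we use
\[
\phi_t\le(1-s_t)+(s_t-w_t),\qquad\pi-p_t\le q_t,
\]
and $1-s_t\le1+x_t$. In both cases the expected change is at most
$2q_t+(\pi-p_t)^+(1+x_t)$. Hence
\begin{multline}\label{eq:sumL}
2(1+\pi)k-3\delta\le2m+nC\\
+\Ex\sum_t\big[2q_t+(\pi-p_t)^+(1+x_t)\big].
\end{multline}

For each value $a\in\Pc$ of positive probability, define
\[
x^{(n)}(a)=\frac{\Ex\sum_t\mathbf1\{p_t=a\}\,x_t}{n\Pr\{p=a\}},
\]
and define $y^{(n)}(a)$ from $y_t$ in the same way. By stationarity,
$(x^{(n)},y^{(n)})$ is a policy. Policies form a compact set, so we may pass to a
convergent subsequence. Divide \eqref{eq:sumK}, \eqref{eq:sumKT} and
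\eqref{eq:sumL} by $n$, and use \eqref{eq:xy} and $\zeta\le nC$. In the limit we
obtain \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c4}, with the same policy for
all $\pi$. Finally let $Q$ tend to the capacity and use compactness once
more.\hfill$\blacksquare$

\section{Appendix - Proof of the bound for acknowledgments}\label{sec:ackproof}
We prove Lemma~\ref{lem:ack}, keeping the notation of Section~\ref{sec:outer}.
Bob now reports only the flags, so his operations can be postponed to the end.
His memory consists of the received qubits together with $B_0$, his $m$ halves of
the prior ebits. Put $f'_t=H(X_t|FR)$, evaluated at the same node as $s_t$.

\subsection{A telescoping sum}
Fix a complete transcript, and consider the final state before Bob decodes. For
$0\le t\le n$, let $G_t$ consist of Alice's final memory, the qubits erased in
slots $1,\dots,t$, and the qubits received in slots $t+1,\dots,n$. By purity,
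\[
H(G_n)=H(BR),\qquad H(G_0)=H(B_0FR).
\]
The systems $G_{t-1}$ and $G_t$ differ only in $X_t$. Let $W_t$ be their common
part. Then
\[
H(G_t)-H(G_{t-1})=
\begin{cases}
\phantom{-}H(X_t|W_t)&\text{if }\omega_t=1,\\
-H(X_t|W_t)&\text{if }\omega_t=0 .
\end{cases}
\]

Condition on the node just before flag $t$, and on that flag. Let $A'$ be Alice's
memory without $X_t$ at this node, and let $F'$ consist of the qubits erased
before slot $t$. The system $W_t$ and the rest of the transcript are produced
from $A'F'$ by a channel that acts only on $A'$. This is the step that fails for
general feedback. Data processing shows that the average of $H(X_t|W_t)$ over
the rest of the transcript lies between
\[
H(X_t|A'F')=-s_t\qquad\text{and}\qquad H(X_t|F')=f_t ,
\]
where the first equality follows from purity. Using the lower estimate for erased
slots and the upper estimate for received slots, we get
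\begin{equation}\label{eq:tel}
\Ex[H(BR)-H(B_0FR)]\ge-\Ex\sum_t(p_ts_t+q_tf_t).
\end{equation}

\subsection{Evaluating the two ends}
Following the entropies forward through the protocol gives
\begin{align*}
\Ex H(BR)&=k+m-\zeta+\Ex\sum_tq_ts_t,\\
\Ex H(FR)&\ge k-nC+\Ex\sum_tp_tf'_t .
\end{align*}
The second line bounds the total of $\chi(FR)$ by $nC$, using \eqref{eq:holevo}.
The Araki--Lieb inequality gives $H(B_0FR)\ge H(FR)-m$. Substituting into
\eqref{eq:tel}, we obtain
\begin{equation}\label{eq:zeta}
\zeta\le2m+nC+\Ex\sum_t(s_t+q_tf_t-p_tf'_t).
\end{equation}

Next consider $H(R|F)$, which starts at $k$. Alice's instruments do not increase
its expectation, and an erasure in slot $t$ lowers it by $f_t-f'_t$. At the end,
purity and strong subadditivity give
\[
H(R|F)=-H(R|AB)\ge-H(R|B)=K .
\]
By \eqref{eq:final}, it follows that $\Ex\sum_tp_t(f_t-f'_t)\le\delta$. Since
$q_t\ge p_t$ and $f_t\le1$, inequality \eqref{eq:zeta} now yields
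\[
\zeta\le2m+nC+\delta+\Ex\sum_t(s_t+q_t-p_t).
\]
Adding \eqref{eq:sumK} and using \eqref{eq:xy} gives
\[
2k-2\delta\le2m+nC+\Ex\sum_t\big[2q_t-p_t(2x_t+y_t)\big].
\]
Divide by $n$ and take the same limits as in Section~\ref{sec:outer}. The limiting
policy satisfies \eqref{eq:c1}, \eqref{eq:c2} and
\eqref{eq:c5}.\hfill$\blacksquare$

\end{document}
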